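\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{GR}{Theorem (Ghiloni--Recupero)}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\alg}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\su}{\mathbb{S}_{\alg}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lin}{\mathscr{L}}
\newcommand{\Lr}{\mathscr{L}^{r}(X)}
\newcommand{\BB}{\mathscr{B}}
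\newcommand{\II}{\mathfrak{I}_{r}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Slice regular semigroups via complexification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghiloni and Recupero characterized the generators of exponentially bounded
slice regular semigroups as spherical sectorial operators. Their theorem
holds on Banach two-sided modules over a class of real *-algebras that
includes the quaternions and the Clifford algebras $\RR_n$. We give a short,
self-contained proof in the same generality. On the complexification of the
module, the stem function of the spherical resolvent is an ordinary
resolvent, and the stem function of a slice regular semigroup is an ordinary
holomorphic semigroup. The theorem thus reduces to its complex case, whose
proof we include. No noncommutative integral is needed, and the sectorial
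estimate comes with an explicit angle and constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem of characterizing slice regular semigroups}

A strongly continuous semigroup on a complex Banach space has a bounded
holomorphic extension to a sector around the positive half-line exactly when
the resolvent of its generator exists and is $O(1/|\lambda|)$ on a sector
wider than the right half-plane (cf.\ \cite{HilPhi57,Lun95,EngNag00}). Over
the quaternions, which entered operator theory through quantum mechanics
\cite{BirNeu36}, both sides of this equivalence must be reformulated.
Holomorphy gives way to the slice regularity of Gentili and Struppa
\cite{GeSt07}, which Ghiloni and Perotti \cite{GhiPer11} extended to real
alternative algebras by means of stem functions. The resolvent gives way to
the spherical resolvent operator
\[
  \C_q(\A)=\Delta_q(\A)^{-1}q^c-\A\Delta_q(\A)^{-1},
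  \qquad \Delta_q(\A)=\A^2-2\re(q)\A+|q|^2\Id,
\]
introduced in \cite{CoGeSaSt07}.

Colombo and Sabadini \cite{ColSab11} obtained the quaternionic generation
theorems of Hille--Yosida type. Ghiloni and Recupero \cite{GhiRec16} then
showed that a spherical sectorial operator generates a semigroup given by a
noncommutative Cauchy integral. In \cite{GhiRec18} they found the appropriate
semigroup law, $\T(p+q)=\T(p)\odot_p\T(q)$, and proved the following result.
Here $\Omega_\delta$ is the spherical sector of half-opening $\delta$; all
terms are defined in the next sections.

\begin{GR}
Let $\A$ generate a strongly continuous right linear semigroup $\T$ on a
Banach two-sided module, and let $\omega\in\RR$. The following are equivalent.
\begin{itemize}
\item[(i)] For some $\eta\in\,]0,\pi/2]$, the operator $(q-\omega)$-estimate
$\norm{\C_q(\A)}\le K/|q-\omega|$ holds, with $\C_q(\A)$ defined and $K$
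constant, on all of $\omega+\Omega_{\pi/2+\eta}$.
\item[(ii)] For some $\delta\in\,]0,\pi/2]$, $\T$ extends to a right slice
regular semigroup on $\Omega_\delta$ with $e^{-\omega\re(q)}\norm{\T(q)}$
bounded.
\end{itemize}
\end{GR}

Their proof of (i)$\Rightarrow$(ii) starts from the generation theorem of
\cite{GhiRec16}. It constructs translated noncommutative exponentials and
their contour integrals, and reaches the semigroup law by slice regular
continuation in each of two variables. Their proof of (ii)$\Rightarrow$(i)
develops a noncommutative Laplace transform, converts estimates for $\C_q(\A)$
into estimates for a complex resolvent, applies the complex theorem, and
converts back. We know of no other proof.

\subsection{A solution by complexification}

In \cite{GhiRec18} the module $X$ is made into a complex space by right
multiplication with an imaginary unit $\bj$ of the algebra. However, the
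product of an operator with $\bj$ involves \emph{left} multiplication on $X$.
For this reason $\C_q(\A)$ is not the resolvent of $\A$ on that complex space,
and the orbits $q\mapsto\T(q)x$ need not be slice functions
\cite[Remarks 5.10 and 5.5]{GhiRec18}.

We adjoin a new, central imaginary unit instead, and let the stem functions
act as operators on $X_\CC=X+iX$. Two facts then give the theorem.
\begin{itemize}
\item The stem function of $q\mapsto\C_q(\A)$ is the resolvent of the
complexified operator $\A_\CC$ (Proposition \ref{P:res}).
\item A right slice regular function is a right slice regular semigroup, with
generator $\A$, precisely when its stem function is a holomorphic semigroup,
with generator $\A_\CC$ (Proposition \ref{P:sg}).
\end{itemize}
Passing between a slice function and its stem function costs at most a factor
$2$ in norm, so both implications follow from the complex theorem. We prove
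that theorem as well. Apart from elementary complex and functional analysis,
we use only that the generator of a strongly continuous semigroup is closed,
is densely defined, and determines the semigroup
\cite[Theorem II.1.4]{EngNag00}. From \cite{GhiRec16,GhiRec18} we take only
definitions.

Complexification is an established tool in this subject. Describing the
spectrum in a real algebra by a quadratic polynomial goes back to Kaplansky
\cite{Kap49}. The closest work is that of Vasilescu \cite{Vas20a,Vas20b}, who
recovers the functional calculus of bounded quaternionic and Clifford
operators from the Riesz--Dunford calculus with operator-valued stem functions
on the complexified module. Gantner \cite{Gan18} relates the intrinsic
calculus to the complex one on a slice. Huo, Sabadini and Xu \cite{HSX26}
transfer complex resolvents, functional calculi and spectral measures to
hypercomplex modules, and leave semigroups and sectorial operators for future
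work. Proposition \ref{P:res} belongs to this circle of ideas, and its
factorization argument appears in \cite[Lemma 2.9]{HSX26} (see also
\cite[Theorem 5.9]{GhiRec18}). What we add is Proposition \ref{P:sg}, with the
algebraic Lemma \ref{L:slice} behind it, and the resulting proof.

\subsection{Structure of the paper}

Section \ref{S:prelim} fixes the setting. Section \ref{S:stem} lets stem
functions act on $X_\CC$ and treats the resolvent. Section \ref{S:sg} treats
semigroups and contains the complex case. The main theorem is stated in full
and proved in Section \ref{S:main}. Statements of \cite{GhiRec18} are numbered
as in its arXiv version.

\section{Preliminaries}\label{S:prelim}

\subsection{The algebra of scalars}

Let $\alg\ne\{0\}$ be a finite dimensional associative real algebra with unit.
We suppose it has a *-involution $q\mapsto q^c$, that is, an $\RR$-linear
involution which reverses products and fixes $\RR$. Put
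\[
  \su:=\{\bj\in\alg:\bj^c=-\bj,\ \bj^2=-1\},\qquad
  \CC_\bj:=\RR+\RR\bj,\qquad Q_\alg:=\bigcup_{\bj\in\su}\CC_\bj .
\]
As in \cite[Section 7]{GhiRec18}, our standing hypothesis is that
\[
  \text{\emph{$\su\neq\varnothing$, and $\alg$ has a submultiplicative norm
  with $|q|^2=qq^c$ on $Q_\alg$.}}
\]
For $\bj\in\su$ let $\phi_\bj:\CC\to\CC_\bj$ be the isomorphism
$\phi_\bj(r+si):=r+s\bj$. If $q=\phi_\bj(z)$, then $\re(q):=(q+q^c)/2=\re(z)$
and $|q|=|z|$, so $q$ determines $z$ up to conjugation. Hence, if
$D\subseteq\CC$ is invariant under conjugation and
$\Omega_D:=\bigcup_{\bj\in\su}\phi_\bj(D)$, then $\phi_\bj(z)\in\Omega_D$ if
and only if $z\in D$. For $\eta\in\,]0,\pi]$ we write
\[
  D_\eta:=\{z\in\CC\setminus\{0\}:|\arg z|<\eta\},\qquad
  \Omega_\eta:=\Omega_{D_\eta}.
\]

Commuting elements of $Q_\alg$ need not lie in a common plane $\CC_\bj$
\cite[Remark 2.7]{GhiRec18}. The pairs that occur in the semigroup law always
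do.

\begin{Lem}\label{L:slice}
If $p$, $q$ and $p+q$ belong to $Q_\alg$ and $pq=qp$, then $p,q\in\CC_\bj$ for
some $\bj\in\su$.
\end{Lem}

\begin{proof}
This is clear if $p$ or $q$ is real. Otherwise $p=a+b\bj$ and $q=c+d\bk$, with
real coefficients, $bd\ne0$, $\bj,\bk\in\su$ and $\bj\bk=\bk\bj$. Since
$p+q\in Q_\alg$, the element $(p+q)-\re(p+q)=b\bj+d\bk$ has a real square.
That square is $-b^2-d^2+2bd\,\bj\bk$. So $\bj\bk$ is real, and
$\bk=-\bj(\bj\bk)\in\CC_\bj$.
\end{proof}

\subsection{Modules and right linear operators}

From now on
\[
  \text{\emph{$X$ is a Banach two-sided $\alg$-module.}}
\]
This means that $X$ is a real Banach space with commuting left and right
actions of $\alg$, both extending multiplication by real numbers, such that
$\norm{qx},\norm{xq}\le|q|\norm{x}$. An additive map $\A:D(\A)\to X$ on a right
submodule is \emph{right linear} if $\A(xq)=(\A x)q$ for $x\in D(\A)$ and
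$q\in\alg$. The bounded right linear operators defined on all of $X$ form a
real Banach algebra $\Lr$. For $\B\in\Lr$ and $q\in\alg$, the operator
$\B q\in\Lr$ is defined by $(\B q)x:=\B(qx)$. Clearly $(\B p)q=\B(pq)$,
$(\B\E)q=\B(\E q)$, and $\norm{\B\bj}\le\norm{\B}$ for $\bj\in\su$.

\begin{Def}
Let $\A$ be a closed right linear operator. For $q\in Q_\alg$ put
$\Delta_q(\A):=\A^2-2\re(q)\A+|q|^2\Id$, with domain $D(\A^2)$. The
\emph{spherical resolvent set} $\rho_s(\A)$ consists of those $q$ for which
$\Delta_q(\A):D(\A^2)\to X$ has an inverse $\Q_q(\A)\in\Lr$. For such $q$, the
\emph{spherical resolvent operator} is
\[
  \C_q(\A):=\Q_q(\A)q^c-\A\Q_q(\A).
\]
Given $\delta\in\,]0,\pi/2]$ and $\omega\in\RR$, we call $\A$ \emph{spherical
$\delta$-sectorial with vertex $\omega$} if
$\omega+\Omega_{\pi/2+\delta}\subseteq\rho_s(\A)$.
\end{Def}

\section{Operatorial slice functions and the complexified module}\label{S:stem}

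\subsection{Stem functions as operators}

Let $X_\CC:=X+iX$ be the complexification of the real Banach space $X$, with
the usual Taylor norm
$\norm{x+iy}:=\max_{\theta\in\RR}\norm{x\cos\theta-y\sin\theta}$
(cf.\ \cite{MST99}). It is a complex Banach space, and
$\max\{\norm{x},\norm{y}\}\le\norm{x+iy}\le\norm{x}+\norm{y}$. A real linear
operator $\A$ in $X$ has the complex linear extension
\[
  \A_\CC(x+iy):=\A x+i\A y,\qquad x,y\in D(\A).
\]
If $\A$ is closed or densely defined, so is $\A_\CC$. If $\A$ is bounded, then
$\norm{\A_\CC}=\norm{\A}$, and we identify $\A_\CC$ with $\A$. In this way
\[
  \BB:=\Lr\otimes_\RR\CC=\{\B_1+i\B_2:\B_1,\B_2\in\Lr\}
\]
acts on $X_\CC$. The operator norm of $\B=\B_1+i\B_2$ satisfies
\begin{equation}\label{e:norm}
  \max\{\norm{\B_1},\norm{\B_2}\}\le\norm{\B}\le\norm{\B_1}+\norm{\B_2},
\end{equation}
where the first inequality follows by applying $\B$ to vectors of $X$. Thus
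$\BB$ is a closed complex subalgebra of $\Lin(X_\CC)$, and the conjugation
$\overline{\B}:=\B_1-i\B_2$ is continuous on it. For $\bj\in\su$ put
\[
  [\B]_\bj:=\B_1+\B_2\,\bj\in\Lr .
\]

\begin{Def}
Let $D\subseteq\CC$ be open and invariant under conjugation. A map
$F:D\to\BB$ with $F(\bar z)=\overline{F(z)}$ is a \emph{stem function}. It
induces the \emph{right slice function}
\[
  \II(F):\Omega_D\to\Lr,\qquad \II(F)(\phi_\bj(z)):=[F(z)]_\bj ,
\]
which is \emph{right slice regular} if $F$ is holomorphic. The \emph{slice
composition} is $\II(F)\odot\II(G):=\II(FG)$.
\end{Def}

The function $\II(F)$ is well defined because
$[\overline{\B}]_{-\bj}=[\B]_\bj$. These are the notions of
\cite[Sections 4 and 5]{GhiRec18}: the norm used there on $\BB$ is the
left-hand side of \eqref{e:norm}, so holomorphy has the same meaning.

\begin{Lem}\label{L:eval}
For $\B,\E\in\BB$ and $\bj\in\su$,
\begin{gather}
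  \B_1=\tfrac12\big([\B]_\bj+[\B]_{-\bj}\big),\qquad
  \B_2=-\tfrac12\big([\B]_\bj-[\B]_{-\bj}\big)\bj, \label{e:recover}\\
  \norm{[\B]_\bj}\le2\norm{\B},\qquad
  \norm{\B}\le\norm{[\B]_\bj}+\norm{[\B]_{-\bj}}, \label{e:compare}\\
  [\B\E]_\bj=\big[\B\,[\E]_\bj\big]_\bj. \label{e:product}
\end{gather}
\end{Lem}

\begin{proof}
Solving $[\B]_{\pm\bj}=\B_1\pm\B_2\bj$ gives \eqref{e:recover}, and then
\eqref{e:norm} gives \eqref{e:compare}. Both sides of \eqref{e:product} equal
$\B_1\E_1-\B_2\E_2+(\B_1\E_2+\B_2\E_1)\bj$.
\end{proof}

\subsection{The stem function of the spherical resolvent}

For a closed operator $\G$ in a complex Banach space, $\rho(\G)$ denotes its
resolvent set and $\R(z,\G):=(z-\G)^{-1}$.

\begin{Prop}\label{P:res}
Let $\A$ be a closed right linear operator, $z\in\CC$, $\bj\in\su$ and
$q=\phi_\bj(z)$. Then $q\in\rho_s(\A)$ if and only if $z\in\rho(\A_\CC)$.
Moreover $\R(\,\cdot\,,\A_\CC)$ is a $\BB$-valued stem function on
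$\rho(\A_\CC)$, and there
\[
  \C_q(\A)=[\R(z,\A_\CC)]_\bj .
\]
\end{Prop}

\begin{proof}
On $D(\A_\CC^2)=D(\A^2)+iD(\A^2)$ we have
\begin{equation}\label{e:factor}
  \Delta_q(\A)_\CC=(z-\A_\CC)(\bar z-\A_\CC)=(\bar z-\A_\CC)(z-\A_\CC).
\end{equation}
Suppose $z\in\rho(\A_\CC)$. Since $\A_\CC$ commutes with $x+iy\mapsto x-iy$,
also $\bar z\in\rho(\A_\CC)$. So $\Delta_q(\A)_\CC$ has the bounded inverse
$\R(\bar z,\A_\CC)\R(z,\A_\CC)$. Hence $\Delta_q(\A)$ has a bounded inverse,
which is right linear because $\Delta_q(\A)$ is. Thus $q\in\rho_s(\A)$.

Conversely, suppose $q\in\rho_s(\A)$ and put $\Q:=\Q_q(\A)$. By the closed
graph theorem, $\A\Q\in\Lr$. The first factorization in \eqref{e:factor} shows
that $(\bar z-\A_\CC)\Q$ is a bounded right inverse of $z-\A_\CC$. The second
shows that $z-\A_\CC$ is injective, since its kernel lies in $D(\A_\CC^2)$.
Thus $z=r+si$ belongs to $\rho(\A_\CC)$, and
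\[
  \R(z,\A_\CC)=(r\Q-\A\Q)-is\,\Q\in\BB .
\]
As $\Q$ depends only on $r$ and $s^2$, this is a stem function of $z$. Finally
$[\R(z,\A_\CC)]_\bj=\Q(r-s\bj)-\A\Q=\C_q(\A)$.
\end{proof}

\section{Operator semigroups}\label{S:sg}

Throughout this section $\delta\in\,]0,\pi/2]$, so that $D_\delta$ is closed
under addition.

\subsection{Slice regular semigroups and their stem functions}

\begin{Def}
A map $\T:\Omega_\delta\cup\{0\}\to\Lr$ with $\T(0)=\Id$ is a \emph{right slice
regular semigroup} if it is right slice regular on $\Omega_\delta$ and
\begin{align}
  &\T(p+q)=\T(p)\odot_p\T(q)
   &&\text{if $p,q,p+q\in\Omega_\delta$ and $pq=qp$},\label{e:law}\\
  &\lim_{\Omega_{\delta'}\ni q\to0}\T(q)x=x
   &&\text{if $x\in X$ and $0<\delta'<\delta$}.\label{e:lim}
\end{align}
Here $\T(p)\odot_p\T(q)$ is the value at $p$ of the slice composition of $\T$
with the constant function $\T(q)$.

A \emph{holomorphic semigroup} on a complex Banach space $Y$ is a holomorphic
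map $\cS:D_\delta\to\Lin(Y)$, extended by $\cS(0):=\Id$, such that
$\cS(z+w)=\cS(z)\cS(w)$ on $D_\delta$ and $\cS(z)\to\Id$ strongly as $z\to0$ in
each $D_{\delta'}$ with $\delta'<\delta$.

In both cases the \emph{generator} is that of the restriction to
$[0,\infty[$, namely the strong derivative at $0$ on its natural domain.
\end{Def}

\begin{Prop}\label{P:sg}
Let $\cS=\cS_1+i\cS_2:D_\delta\to\BB$ be a holomorphic stem function, and put
$\T:=\II(\cS)$ and $\T(0):=\Id$. Then $\T$ is a right slice regular semigroup
if and only if $\cS$ is a holomorphic semigroup on $X_\CC$. In that case
$\T|_{[0,\infty[}$ is a strongly continuous semigroup, its generator $\A$ is
closed, densely defined and right linear, and $\A_\CC$ is the generator of
$\cS$.
\end{Prop}

\begin{proof}
By Lemma \ref{L:slice}, the pairs in \eqref{e:law} are exactly the pairs
$p=\phi_\bj(z)$, $q=\phi_\bj(w)$ with $z,w\in D_\delta$ and $\bj\in\su$. For
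such a pair, \eqref{e:product} gives
\[
  \T(p)\odot_p\T(q)=\big[\cS(z)[\cS(w)]_\bj\big]_\bj=[\cS(z)\cS(w)]_\bj,
  \qquad\text{while}\qquad \T(p+q)=[\cS(z+w)]_\bj .
\]
By \eqref{e:recover}, these agree for all $\bj$ if and only if
$\cS(z+w)=\cS(z)\cS(w)$.

Next let $z\to0$ in $D_{\delta'}$. Then $\cS(z)\to\Id$ strongly on $X_\CC$ if
and only if $\cS_1(z)\to\Id$ and $\cS_2(z)\to0$ strongly on $X$. These two
limits follow from \eqref{e:lim} and \eqref{e:recover}, used with one fixed
$\bj$. Conversely, suppose they hold, and write
\[
  \T(\phi_\bj(z))x=\cS_1(z)x+\cS_2(z)(\bj x).
\]
The vectors $\bj x$, $\bj\in\su$, form a bounded subset of the finite
dimensional space $\alg x$. So the last term tends to $0$ uniformly in $\bj$,
which gives \eqref{e:lim}. This proves the equivalence.

For $t>0$ the stem condition gives $\cS_2(t)=0$, that is,
$\cS(t)(x+iy)=\T(t)x+i\T(t)y$. So $\T|_{[0,\infty[}$ is a strongly continuous
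semigroup, and its generator $\A$ is closed and densely defined. Taking
difference quotients shows that $\A$ is right linear and that $\A_\CC$
generates $\cS$.
\end{proof}

\subsection{The complex case}

The next theorem and the method of its proof are classical
(cf.\ \cite[Section II.4.a]{EngNag00} and \cite[Chapter 2]{Lun95}). For
$\varrho>0$ and $\psi\in\,]\pi/2,\pi[$, let $\Gamma(\varrho,\psi)$ be the path
that comes from infinity along the ray $\arg\lambda=-\psi$, follows the circle
$|\lambda|=\varrho$ counterclockwise, and leaves along the ray
$\arg\lambda=\psi$.

\begin{Thm}\label{T:complex}
Let $\G$ be a closed densely defined operator in a complex Banach space $Y$,
and let $\omega\in\RR$.
\begin{itemize}
\item[(a)] Suppose that $\omega+D_{\pi/2+\delta}\subseteq\rho(\G)$ and that
$\norm{\R(\lambda,\G)}\le K/|\lambda-\omega|$ on this set. Then $\G$ generates
a holomorphic semigroup $\cS$ on $D_\delta$. For each $\delta'\in\,]0,\delta[$,
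the function $e^{-\omega z}\cS(z)$ is bounded on $D_{\delta'}$, and
\begin{equation}\label{e:dunford}
  \cS(z)=\frac1{2\pi i}\int_{\omega+\Gamma(\varrho,\psi)}
  e^{z\lambda}\R(\lambda,\G)\,d\lambda
\end{equation}
whenever $z\in D_{\delta'}$, $\varrho>0$ and $\pi/2+\delta'<\psi<\pi/2+\delta$.
\item[(b)] Suppose that $\G$ generates a holomorphic semigroup $\cS$ with
$\norm{\cS(z)}\le Me^{\omega\re(z)}$ on $D_\delta$. Then for each
$\eta\in\,]0,\delta[$ we have $\omega+D_{\pi/2+\eta}\subseteq\rho(\G)$, and on
this set
\[
  \norm{\R(\lambda,\G)}\le\frac{M}{|\lambda-\omega|\sin(\delta-\eta)} .
\]
\end{itemize}
\end{Thm}

\begin{proof}
Passing to $\G-\omega$ and $e^{-\omega z}\cS(z)$, we may take $\omega=0$. If
$\G$ generates a holomorphic semigroup $\cS$, then differentiating
$\cS(z+h)=\cS(h)\cS(z)=\cS(z)\cS(h)$ at $h=0^+$ gives, for $z\in D_\delta$,
\begin{equation}\label{e:ode}
  \cS(z)Y\subseteq D(\G),\qquad \cS'(z)=\G\cS(z),\qquad
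  \cS'(z)y=\cS(z)\G y\quad\forall y\in D(\G).
\end{equation}

(a) Write $\R(\lambda):=\R(\lambda,\G)$ and $\Gamma:=\Gamma(\varrho,\psi)$, and
put $c:=-\cos(\psi-\delta')>0$. If $z\in D_{\delta'}$ and
$\psi\le|\arg\lambda|\le\pi$, then $|e^{z\lambda}|\le e^{-c|z||\lambda|}$. So
the integral \eqref{e:dunford} converges and can be differentiated in $z$
under the integral sign. By Cauchy's theorem it does not depend on $\varrho$
or $\psi$. It therefore defines a holomorphic function $\cS$ on $D_\delta$.
Closing $\Gamma$ to the left gives
\begin{equation}\label{e:residue}
  \int_\Gamma e^{z\lambda}\,d\lambda=0,\qquad
  \frac1{2\pi i}\int_\Gamma e^{z\lambda}\,\frac{d\lambda}{\lambda}=1 .
\end{equation}
With the choice $\varrho=1/|z|$ we have
\[
  \frac1{2\pi}\int_\Gamma|e^{z\lambda}|\,\frac{|d\lambda|}{|\lambda|}
  \le N:=e+\frac1\pi\int_1^\infty e^{-ct}\,\frac{dt}{t},
\]
so $\norm{\cS(z)}\le KN$ on $D_{\delta'}$. If $y\in D(\G)$, then
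$\R(\lambda)y-y/\lambda=\R(\lambda)\G y/\lambda$. Since $|\lambda|\ge1/|z|$ on
this path, \eqref{e:residue} yields $\norm{\cS(z)y-y}\le KN|z|\norm{\G y}$. By
density, $\cS(z)\to\Id$ strongly as $z\to0$ in $D_{\delta'}$.

We have $\G\R(\lambda)=\lambda\R(\lambda)-\Id$, and this operator agrees with
$\R(\lambda)\G$ on $D(\G)$. Since $\G$ is closed, the first formula in
\eqref{e:residue} shows that $\cS$ and $\G$ satisfy \eqref{e:ode}. In
particular $\cS'(u)\cS(v)=\cS(u)\cS'(v)$ for $u,v\in D_\delta$. So, for
$z,w\in D_\delta$, the function
\[
  \tau\longmapsto\cS(z+(1-\tau)w)\,\cS(\tau w)
\]
is constant on $]0,1]$. It equals $\cS(z)\cS(w)$ at $\tau=1$ and tends strongly
to $\cS(z+w)$ as $\tau\to0$. Thus $\cS$ is a holomorphic semigroup.

Its generator $\widetilde\G$ is closed and also satisfies \eqref{e:ode}. For
$y\in D(\G)$ and $t\to0^+$ we get $\cS(t)y\to y$ and
$\widetilde\G\cS(t)y=\cS'(t)y=\cS(t)\G y\to\G y$. Hence
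$\G\subseteq\widetilde\G$, and by symmetry $\G=\widetilde\G$.

(b) Given $\lambda\in D_{\pi/2+\eta}$, put
$\theta:=-\delta\arg\lambda/(\pi/2+\eta)$. Then $|\theta|<\delta$ and
$|\theta+\arg\lambda|\le\pi/2-(\delta-\eta)$, so
$\re(\lambda e^{i\theta})\ge|\lambda|\sin(\delta-\eta)$. The integral
\[
  \mathsf{L}y:=\int_0^{e^{i\theta}\infty}e^{-\lambda z}\cS(z)y\,dz,
\]
taken along the ray $\arg z=\theta$, therefore defines an operator with
$\norm{\mathsf{L}}\le M/(|\lambda|\sin(\delta-\eta))$. By \eqref{e:ode}, the
derivative of $-e^{-\lambda z}\cS(z)y$ is $(\lambda-\G)e^{-\lambda z}\cS(z)y$,
and this equals $e^{-\lambda z}\cS(z)(\lambda-\G)y$ if $y\in D(\G)$. Integrate
over the part $\varepsilon\le|z|\le1/\varepsilon$ of the ray and let
$\varepsilon\to0$. Since $\G$ is closed, we obtain $(\lambda-\G)\mathsf{L}y=y$
for $y\in Y$ and $\mathsf{L}(\lambda-\G)y=y$ for $y\in D(\G)$. So
$\lambda\in\rho(\G)$ and $\R(\lambda,\G)=\mathsf{L}$.
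\end{proof}

\section{Spherical sectoriality and slice regularity}\label{S:main}

We can now prove \cite[Theorem 7.1]{GhiRec18}. There, part (b) is stated for
some $\eta$ and some $K$; here both are explicit. The equivalence in the
Introduction follows, because a strongly continuous semigroup is determined by
its generator.

\begin{Thm}\label{T:main}
Let $\alg$ and $X$ be as in Section \ref{S:prelim}, let $\delta\in\,]0,\pi/2]$
and let $\omega\in\RR$.
\begin{itemize}
\item[(a)] Let $\A$ be densely defined and spherical $\delta$-sectorial with
vertex $\omega$, and let $K>0$ satisfy
\[
  \norm{\C_q(\A)}\le\frac{K}{|q-\omega|}
  \qquad\forall q\in\omega+\Omega_{\pi/2+\delta}.
\]
Then $\A$ is the generator of a right slice regular semigroup
$\T:\Omega_\delta\cup\{0\}\to\Lr$. For each $\delta'\in\,]0,\delta[$ there is
$M_{\delta'}\ge1$ with $\norm{\T(q)}\le M_{\delta'}e^{\omega\re(q)}$ on
$\Omega_{\delta'}$.
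\item[(b)] Let $\A$ be the generator of a right slice regular semigroup
$\T:\Omega_\delta\cup\{0\}\to\Lr$, and let $\delta'\in\,]0,\delta]$ and
$M\ge1$ satisfy $\norm{\T(q)}\le Me^{\omega\re(q)}$ on $\Omega_{\delta'}$.
Then, for every $\eta\in\,]0,\delta'[$, the operator $\A$ is spherical
$\eta$-sectorial with vertex $\omega$, and
\[
  \norm{\C_q(\A)}\le\frac{4M}{\sin(\delta'-\eta)}\,\frac1{|q-\omega|}
  \qquad\forall q\in\omega+\Omega_{\pi/2+\eta}.
\]
\end{itemize}
\end{Thm}

\subsection{From the generator to the semigroup}

\begin{proof}[Proof of Theorem \ref{T:main}\textup{(a)}]
The operator $\A_\CC$ is closed and densely defined. By Proposition
\ref{P:res} and \eqref{e:compare}, the set $\omega+D_{\pi/2+\delta}$ lies in
$\rho(\A_\CC)$, and $\norm{\R(\lambda,\A_\CC)}\le2K/|\lambda-\omega|$ on it. By
Theorem \ref{T:complex}(a), $\A_\CC$ generates the holomorphic semigroup $\cS$
given by \eqref{e:dunford}.

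The resolvent is a $\BB$-valued stem function and $\BB$ is closed, so
$\cS(z)\in\BB$. Conjugating \eqref{e:dunford} replaces $z$ by $\bar z$,
reverses the orientation of the path, and changes the sign of $1/(2\pi i)$.
Hence $\overline{\cS(z)}=\cS(\bar z)$, and $\cS$ is a stem function.

By Proposition \ref{P:sg}, $\T:=\II(\cS)$, with $\T(0):=\Id$, is a right slice
regular semigroup. Its generator has complexification $\A_\CC$, so it is $\A$.
Finally $\norm{\T(\phi_\bj(z))}\le2\norm{\cS(z)}$ by \eqref{e:compare}, which
gives the bound on $\Omega_{\delta'}$.
\end{proof}

\begin{Rem}
Since $[\mu\B]_\bj=[\B]_\bj\,\phi_\bj(\mu)$ for $\mu\in\CC$, applying
$[\,\cdot\,]_\bj$ to \eqref{e:dunford} gives
\[
  \T(t)=\frac1{2\pi}\int_{\omega+\phi_\bj(\Gamma(\varrho,\psi))}
  \C_\alpha(\A)\,\bj^{-1}e^{t\alpha}\,d\alpha\qquad\forall t>0 .
\]
So the noncommutative Cauchy formula of \cite{GhiRec16}, and its independence
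of $\bj$, are by-products of the proof.
\end{Rem}

\subsection{From the semigroup to the generator}

\begin{proof}[Proof of Theorem \ref{T:main}\textup{(b)}]
Let $\cS$ be the stem function of $\T$. By Proposition \ref{P:sg}, $\A$ is
closed, densely defined and right linear, and $\cS$ is a holomorphic semigroup
with generator $\A_\CC$. By \eqref{e:compare},
$\norm{\cS(z)}\le2Me^{\omega\re(z)}$ on $D_{\delta'}$. Theorem
\ref{T:complex}(b), applied to $\cS|_{D_{\delta'}}$, shows that every
$\lambda\in\omega+D_{\pi/2+\eta}$ belongs to $\rho(\A_\CC)$, with
\[
  \norm{\R(\lambda,\A_\CC)}\le\frac{2M}{|\lambda-\omega|\sin(\delta'-\eta)} .
\]
Each $q\in\omega+\Omega_{\pi/2+\eta}$ equals $\phi_\bj(\lambda)$ for such a
$\lambda$ and some $\bj\in\su$, and $|q-\omega|=|\lambda-\omega|$. Proposition
\ref{P:res} and \eqref{e:compare} now give $q\in\rho_s(\A)$ and
$\norm{\C_q(\A)}\le2\norm{\R(\lambda,\A_\CC)}$.
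\end{proof}

\end{document}
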